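\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\V}{\operatorname{V}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
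\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[A Short Proof of the Cofiniteness Theorems]
{A Short Proof of the Cofiniteness Theorems for Stable Under Specialization Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Abelian category; cofinite module; cohomological dimension; local cohomology;
stable under specialization set.}

\begin{abstract}
Divaani-Aazar, Faridian and Tousi proved two theorems on cofiniteness with respect to a stable under
specialization set $\cZ$ of primes of a commutative noetherian ring $R$: in three low-dimensional
situations, the $\cZ$-cofinite modules form an abelian category, and they include the local cohomology
modules of left-bounded complexes with finitely generated homology. We give a short proof of both
theorems from textbook facts. It rests on one criterion, valid in all three situations, which says that
$\Hom$ and $\Ext^1$ detect $\cZ$-cofiniteness. The proof also removes the semilocal hypothesis in the case
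$\cd(\cZ,R)\leq 1$, which answers a question of those authors.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\sloppy

All rings below are commutative and noetherian with identity. We fix such a ring $R$ and write
$\mathcal{M}(R)$ for its category of modules.

Grothendieck's finiteness conjecture for local cohomology led Hartshorne \cite{Ha} to the notion of an
$\fa$-\textit{cofinite} module, where $\fa$ is an ideal of $R$. This is a module $M$ supported in $\V(\fa)$
for which all the modules $\Ext^i_R(R/\fa,M)$ are finitely generated. Two of his questions have guided the
subject.

\begin{question} \label{1.1}
When does a finitely generated module have $\fa$-cofinite local cohomology modules?
\end{question}

\begin{question} \label{1.2}
When is the class of $\fa$-cofinite modules closed under kernels and cokernels?
\end{question}

Both properties can fail \cite[Section 3]{Ha}. Both hold if $\cd(\fa,R)\leq 1$, if $\dim(R/\fa)\leq 1$, or
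if $\dim(R)\leq 2$; see \cite{Me2}, \cite{BN}, \cite{Me1}, \cite{BNS} and \cite{DFT2}. Divaani-Aazar, Faridian
and Tousi \cite{DFT1} replaced $\V(\fa)$ by any stable under specialization subset $\cZ$ of $\Spec(R)$, and
introduced the category $\mathcal{M}(R,\cZ)_{cof}$ of $\cZ$-cofinite modules. We prove their main results,
\cite[Theorems 1.5 and 1.6]{DFT1}, in the following form; see Theorems \ref{3.4} and \ref{4.2}.

\begin{theorem} \label{1.3}
If $\cd(\cZ,R)\leq 1$, or $\dim(\cZ)\leq 1$, or $\dim(R)\leq 2$, then the subcategory
$\mathcal{M}(R,\cZ)_{cof}$ of $\mathcal{M}(R)$ is an abelian subcategory.
\end{theorem}

\begin{theorem} \label{1.4}
Let $X$ be a homologically left-bounded $R$-complex with each $H_i(X)$ finitely generated. If
$\cd(\cZ,R)\leq 1$, or $\dim(\cZ)\leq 1$, or $\dim(\Supp_R(X))\leq 2$, then all the modules $H^i_{\cZ}(X)$
are $\cZ$-cofinite.
\end{theorem}

In \cite{DFT1} the first case of each theorem requires $R$ to be semilocal, and \cite[Question 3.12]{DFT1}
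asks whether Theorem \ref{1.3} holds without this requirement.

The original proof follows a separate route in each case. For $\cd(\cZ,R)\leq 1$, it passes from $\Ext$ to
$\Tor$ by \cite{WW}, and then to artinian local cohomology modules by Matlis duality over the completion of
$R$. For $\dim(\cZ)\leq 1$, it quotes a criterion from \cite{AB}. For $\dim(R)\leq 2$, it uses the Koszul
criterion of \cite{Me2} and the change of rings theorem of \cite{DM}. Local cohomology is then treated first
for modules, and afterwards for complexes by way-out functors. For a single ideal there are more recent
treatments \cite{YS}, \cite{AM}, which quote a separate earlier result for each case. The argument of
\cite{YS} for $\cd(\fa,R)\leq 1$ goes through $\Tor$ and local homology. See also \cite{TW}, where a positive
answer to Question \ref{1.2} is shown to give one to Question \ref{1.1}.

Our proof uses none of these results. Both theorems follow from Corollary \ref{3.3}, which says that only
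$\Hom$ and $\Ext^1$ need to be checked. In the case $\cd(\cZ,R)\leq 1$ we apply the vanishing of local
cohomology to a \textit{direct product} of copies of the module, and this replaces the whole passage
through $\Tor$, completion and duality (Lemma \ref{3.1}). Modules of dimension at most one, torsion or not,
are handled by one elementary induction (Lemma \ref{3.2}). Dimension two reduces to dimension one on
factoring out a finitely generated submodule.

Several ingredients are due to others. The statement of Lemma \ref{3.2} is known; see
\cite[Theorem 2.3]{Me1} for the criterion when $\dim(R/\fa)=1$, \cite[Proposition 2.6]{BNS} for $\fa$-torsion
modules, and \cite[Lemma 2.6]{AB}. The torsion case of our proof follows the pattern of \cite{Me1} and
\cite{BNS}. In particular, the use of a power $x^n$ that stabilizes the artinian localizations is, to our
recollection, Melkersson's, and the last step is a variant of \cite[Corollary 3.3]{Me2}. Our change is to let
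one inductive step cover the zero-dimensional and non-torsion cases too, so that no earlier cofiniteness
result is needed. Working modulo a finitely generated submodule, and passing from a criterion for modules to
the homology of a complex as in Lemma \ref{4.1}, are established techniques for a single ideal; see
\cite[Section 2]{YS}. Obtaining uniformity from one element of a direct product is a familiar device, but we
have not found Lemma \ref{3.1} in the literature.

\section{Preliminaries}

This section fixes the notation, which is that of \cite{DFT1}, and lists the standard facts that we use.

From now on $\cZ\subseteq\Spec(R)$ is stable under specialization, that is, $\fp\in\cZ$ implies
$\V(\fp)\subseteq\cZ$. The ideals $\fa$ with $\V(\fa)\subseteq\cZ$ form a set $F(\cZ)$, which is closed under
products and hence directed by reverse inclusion. We have
$\dim(\cZ)=\sup\{\dim(R/\fp)\mid \fp\in\cZ\}$, and we put $\dim_R(M):=\dim(\Supp_R(M))$ for any module $M$.
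Thus $\dim_R(M)\leq -1$ means that $M=0$.

For a complex $X$, we write $H^i(X):=H_{-i}(X)$ and $\Supp_R(X):=\bigcup_i\Supp_R(H^i(X))$. The homologically
left-bounded complexes, those with $H^i(X)=0$ for $i\ll 0$, form the subcategory $\mathcal{D}_{\sqsubset}(R)$
of the derived category. Those whose homology modules are also finitely generated form
$\mathcal{D}^f_{\sqsubset}(R)$.

For a module $M$, let $\Gamma_{\cZ}(M):=\bigcup_{\fb\in F(\cZ)}(0:_M\fb)$. If $I$ is a left-bounded injective
resolution of $X\in\mathcal{D}_{\sqsubset}(R)$, then $H^i_{\cZ}(X):=H^i(\Gamma_{\cZ}(I))$. We put
$\cd(\cZ,R):=\sup\{i\mid H^i_{\cZ}(R)\neq 0\}$. Since direct limits are exact,
\begin{equation} \label{lim}
H^i_{\cZ}(M)\cong \varinjlim_{\fb\in F(\cZ)}\Ext^i_R(R/\fb,M)\cong \varinjlim_{\fb\in F(\cZ)}H^i_{\fb}(M).
\tag{$*$}
\end{equation}

Apart from associated primes and general homological algebra, we need three textbook facts.
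\begin{enumerate}
\item[(A)] Over a local ring, the injective hull of the residue field is artinian \cite[Theorem 18.6]{Ma}.
\item[(B)] For every ideal $\fb$, prime $\fp$ and module $M$, one has $H^i_{\fb}(M)_{\fp}=0$ when
$i>\dim(R_{\fp})$. This is flat base change together with Grothendieck's vanishing theorem
\cite[Theorems 4.3.2 and 6.1.2]{BS}.
\item[(C)] The functor $\Gamma_{\cZ}$ preserves injective modules. Indeed, an injective module is a direct sum
of modules $E_R(R/\fp)$, and $\Gamma_{\cZ}$ keeps the summands with $\fp\in\cZ$ and kills the others
\cite[Theorems 18.4 and 18.5]{Ma}.
\end{enumerate}

\begin{definition} \label{2.1}
Let $n$ be an integer or $\infty$. A module $M$ is $(\fa,n)$-\textit{finite} if $\Ext^i_R(R/\fa,M)$ is
finitely generated for all integers $i\leq n$. It is $(\cZ,n)$-\textit{finite} if it is $(\fa,n)$-finite for
all $\fa\in F(\cZ)$. A module or complex $Y$ is $\cZ$-\textit{cofinite} if $\Supp_R(Y)\subseteq\cZ$ and
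$\Ext^i_R(R/\fa,Y)$ is finitely generated for all $i\in\mathbb{Z}$ and all $\fa\in F(\cZ)$.
\end{definition}

Finitely generated modules are $(\fa,\infty)$-finite, and submodules of $(\fa,0)$-finite modules are
$(\fa,0)$-finite. The other formal properties that we need are as follows, with $\infty\pm1=\infty$.

\begin{lemma} \label{2.2}
Let $\fa$ be an ideal, and $0\to M'\to M\to M''\to 0$ an exact sequence of $R$-modules.
\begin{enumerate}
\item[(i)] If $M$ is $(\fa,n)$-finite and $M''$ is $(\fa,n-1)$-finite, then $M'$ is $(\fa,n)$-finite.
\item[(ii)] If $M$ is $(\fa,n)$-finite and $M'$ is $(\fa,n+1)$-finite, then $M''$ is $(\fa,n)$-finite.
\item[(iii)] If $M'$ and $M''$ are $(\fa,n)$-finite, then so is $M$.
\item[(iv)] If $M$ is $(\fa,0)$-finite, then $(0:_M\fa^k)$ is finitely generated for all $k\geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The long exact sequence of $\Ext$ gives (i), (ii) and (iii). For (iv), let $\fa=(x_1,\dots,x_r)$. The map
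$m\mapsto(x_1m,\dots,x_rm)$ from $(0:_M\fa^{k+1})$ to $(0:_M\fa^k)^r$ has kernel $(0:_M\fa)$, so induction on
$k$ applies.
\end{proof}

\section{Proof of Theorem 1.3}

Theorem \ref{1.3} is proved below as Theorem \ref{3.4}. It comes from the criterion in Corollary \ref{3.3},
for which we prepare with two independent lemmas.

\begin{lemma} \label{3.1}
Let $c\geq 0$ be an integer with $\cd(\cZ,R)\leq c$. Then every $(\cZ,c)$-finite module $M$ is
$(\cZ,\infty)$-finite.
\end{lemma}

\begin{proof}
We first recall why $H^i_{\cZ}(L)=0$ for every module $L$ and every $i>c$. This holds for free modules, since
$H^i_{\cZ}$ commutes with direct sums by \eqref{lim}. Hence $H^i_{\cZ}(L)\cong H^{i+n}_{\cZ}(L_n)$, where
$L_n$ is an $n$th syzygy of $L$. Given a prime $\fp$, take $n=\dim(R_{\fp})$. Then \eqref{lim} and (B) give
$H^i_{\cZ}(L)_{\fp}=0$.

Now let $i>c$, and suppose inductively that $M$ is $(\cZ,i-1)$-finite. Fix $\fa\in F(\cZ)$ and set
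$E:=\Ext^i_R(R/\fa,M)$. Let $P:=\prod_{e\in E}M$, and consider the element
$$(e)_{e\in E}\in\prod_{e\in E}E\cong\Ext^i_R(R/\fa,P).$$
As $H^i_{\cZ}(P)=0$, by \eqref{lim} this element maps to zero in $\Ext^i_R(R/\fb,P)$ for some $\fb\in F(\cZ)$
with $\fb\subseteq\fa$. Read coordinate by coordinate, this says that the second map in the exact sequence
$$\Ext^{i-1}_R(\fa/\fb,M)\longrightarrow E\longrightarrow\Ext^i_R(R/\fb,M)$$
is zero. The module $\fa/\fb$ has a finite filtration with factors $R/\fp$, where $\fp\supseteq\fb$ and hence
$\fp\in F(\cZ)$. By the induction hypothesis $\Ext^{i-1}_R(\fa/\fb,M)$ is therefore finitely generated, and so
is its quotient $E$.
\end{proof}

\begin{lemma} \label{3.2}
Let $\fa$ be an ideal and $d\in\{-1,0,1\}$. Then every $(\fa,d)$-finite module $M$ with $\dim_R(M)\leq d$ is
$(\fa,\infty)$-finite.
\end{lemma}

\begin{proof}
Fix generators $x_1,\dots,x_r$ of $\fa$, and for any module $N$ put
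$$w(N):=\#\{j\mid \text{no power of $x_j$ kills $N$}\}+\#\{j\mid \Gamma_{x_jR}(N)\neq N\}.$$
Neither count increases on passing to a submodule. We use induction on $d$ and, for fixed $d$, on $w(M)$. If
$d=-1$, then $M=0$. If $w(M)=0$, then a power of $\fa$ kills $M$, so $M$ is finitely generated by
Lemma \ref{2.2} (iv).

Let $d\geq 0$ and $w(M)>0$. Set $T:=\{\fp\in\Supp_R(M)\mid\dim(R/\fp)=d\}$. Each $\fp\in T$ is minimal in
$\Supp_R(M)$, so $\fp\in\Ass_R(M)$ and every element of $M_{\fp}$ is killed by a power of $\fp$. We claim that
there are a generator $x=x_j$ and a submodule $K\subseteq M$ such that $K':=(K:_Mx)$ and $L:=M/K$ satisfy:
\begin{enumerate}
\item[(a)] $w(K')<w(M)$, and hence $w(K)<w(M)$;
\item[(b)] $L$ is $(\fa,0)$-finite;
\item[(c)] $xL_{\fp}=L_{\fp}$ for all $\fp\in T$.
\end{enumerate}

\textit{Case 1: $\Gamma_{xR}(M)\neq M$ for some generator $x$.} Take $K:=\Gamma_{xR}(M)$. Then $K'=K$, and
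the second count drops, which gives (a). The element $x$ acts injectively on $L$, which gives (b). For
$\fp\in T$, either $x\notin\fp$ and $x$ is a unit of $R_{\fp}$, or $x\in\fp$ and $L_{\fp}=0$. This gives (c).

\textit{Case 2: $\Gamma_{xR}(M)=M$ for every generator $x$.} Now $\Supp_R(M)\subseteq\V(\fa)$, so
$\Ass_R(M)=\Ass_R(0:_M\fa)$, and $T$ is finite. For $\fp\in T$, the socle of $M_{\fp}$ is essential in
$M_{\fp}$, and it is finitely generated since it lies in $(0:_M\fa)_{\fp}$. Thus $M_{\fp}$ is an artinian
$R_{\fp}$-module by (A). As $w(M)>0$, there is a generator $x$ no power of which kills $M$. Choose $n\geq1$ with
$x^nM_{\fp}=x^{n+1}M_{\fp}$ for all $\fp\in T$, and take $K:=(0:_Mx^n)$. Then $x^{n+1}K'=0$, so the first count
drops, which gives (a). Both (b) and (c) follow from $L\cong x^nM\subseteq M$. This proves the claim.

By (b), the modules $M/K=L$ and $M/K'\cong xL$ are $(\fa,0)$-finite. Since $d\leq 1$, Lemma \ref{2.2} (i)
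shows that $K$ and $K'$ are $(\fa,d)$-finite. They are then $(\fa,\infty)$-finite, by (a) and the induction on
$w$. By Lemma \ref{2.2} (ii), $L$ and $xL$ are $(\fa,d)$-finite, and in turn $L/xL$ is $(\fa,d-1)$-finite. By
(c), $\dim_R(L/xL)\leq d-1$, so $L/xL$ is $(\fa,\infty)$-finite by the induction on $d$.

Finally, factor the map $m\mapsto xm+K$ as $M\twoheadrightarrow xL\hookrightarrow L$. It induces maps
$$\Ext^i_R(R/\fa,M)\xrightarrow{\ \alpha\ }\Ext^i_R(R/\fa,xL)\xrightarrow{\ \beta\ }\Ext^i_R(R/\fa,L).$$
Their composite is $x$ times the map induced by the projection $M\to L$, so it is zero because $x\in\fa$. Now
$\ker\alpha$ is a quotient of $\Ext^i_R(R/\fa,K')$, and $\ker\beta$ is a quotient of
$\Ext^{i-1}_R(R/\fa,L/xL)$. Thus $\ker\alpha$ and $\im\alpha\subseteq\ker\beta$ are finitely generated, and so
is $\Ext^i_R(R/\fa,M)$.
\end{proof}

\begin{corollary} \label{3.3}
A $(\cZ,1)$-finite module $M$ with $\Supp_R(M)\subseteq\cZ$ is $\cZ$-cofinite in each of the following cases:
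\begin{enumerate}
\item[(i)] $\cd(\cZ,R)\leq 1$;
\item[(ii)] $\dim_R(M)\leq 1$;
\item[(iii)] $\dim(R/\ann_R(M))\leq 2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemmas \ref{3.1} and \ref{3.2} give (i) and (ii).

(iii): The primes $\fp\in\Supp_R(M)$ with $\dim(R/\fp)=2$ are minimal over $\ann_R(M)$. So there are finitely
many of them, say $\fp_1,\dots,\fp_t$, and there is a $k\geq 1$ with $\fp_j^kM_{\fp_j}=0$ for all $j$. Put
$\fb:=(\fp_1\cdots\fp_t)^k$, with $\fb=R$ if $t=0$. Since $\fb\in F(\cZ)$, the module $N:=(0:_M\fb)$ is finitely
generated. Hence $M/N$ is $(\cZ,1)$-finite by Lemma \ref{2.2} (ii). Also $N_{\fp_j}=M_{\fp_j}$ for all $j$, so
$\dim_R(M/N)\leq 1$. By Lemma \ref{3.2}, $M/N$ is $(\cZ,\infty)$-finite, and by Lemma \ref{2.2} (iii) so is $M$.
\end{proof}

\begin{theorem} \label{3.4}
Suppose that $\cd(\cZ,R)\leq 1$, or $\dim(\cZ)\leq 1$, or $\dim(R)\leq 2$. Then $\mathcal{M}(R,\cZ)_{cof}$ is
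closed under kernels, cokernels and extensions. In particular, it is an abelian subcategory of
$\mathcal{M}(R)$.
\end{theorem}

\begin{proof}
Being supported in $\cZ$ passes to submodules, quotients and extensions. Closure under extensions then follows
from Lemma \ref{2.2} (iii). Let $f:M\to N$ be a map of $\cZ$-cofinite modules. The submodule $\im f$ of $N$ is
$(\cZ,0)$-finite, so $\ker f$ is $(\cZ,1)$-finite by Lemma \ref{2.2} (i). Hence $\ker f$ is $\cZ$-cofinite by
Corollary \ref{3.3}. Two applications of Lemma \ref{2.2} (ii) give the same for $\im f$ and then for $\coker f$.
\end{proof}

\section{Proof of Theorem 1.4}

Theorem \ref{1.4} is proved below as Theorem \ref{4.2}. The only further step is to apply Corollary \ref{3.3}
to the homology modules of a complex, one at a time.

\begin{lemma} \label{4.1}
Let $Y\in\mathcal{D}_{\sqsubset}(R)$ be $\cZ$-cofinite. Suppose that for every $i$, one of the conditions (i),
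(ii), (iii) of Corollary \ref{3.3} holds for $M=H^i(Y)$. Then every $H^i(Y)$ is $\cZ$-cofinite.
\end{lemma}

\begin{proof}
Choose $s$ with $H^i(Y)=0$ for $i<s$, and consider the truncation triangle
$$\Sigma^{-s}H^s(Y)\longrightarrow Y\longrightarrow Y'\longrightarrow\Sigma^{1-s}H^s(Y),$$
in which $H^i(Y')=0$ for $i\leq s$ and $H^i(Y')\cong H^i(Y)$ for $i>s$. For $\fa\in F(\cZ)$, it gives exact
sequences
$$\Ext^{s+j-1}_R(R/\fa,Y')\longrightarrow\Ext^j_R(R/\fa,H^s(Y))\longrightarrow\Ext^{s+j}_R(R/\fa,Y).$$
The left term vanishes for $j\leq 1$. So $H^s(Y)$ is $(\cZ,1)$-finite, and hence $\cZ$-cofinite by
Corollary \ref{3.3}. The triangle now shows that $Y'$ is $\cZ$-cofinite. We may therefore repeat the argument with
$Y'$ and $s+1$ in place of $Y$ and $s$, and each $H^i(Y)$ with $i\geq s$ is reached after finitely many steps.
\end{proof}

\begin{theorem} \label{4.2}
Let $X\in\mathcal{D}^f_{\sqsubset}(R)$, and suppose that $\cd(\cZ,R)\leq 1$, or $\dim(\cZ)\leq 1$, or
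$\dim(\Supp_R(X))\leq 2$. Then all the modules $H^i_{\cZ}(X)$ are $\cZ$-cofinite.
\end{theorem}

\begin{proof}
Let $I$ be a left-bounded injective resolution of $X$, and set $Y:=\Gamma_{\cZ}(I)$, so that
$H^i(Y)=H^i_{\cZ}(X)$. By (C), $Y$ is a left-bounded complex of injective modules, and its terms are supported in
$\cZ$. For $\fa\in F(\cZ)$ we have $\Hom_R(R/\fa,Y)=\Hom_R(R/\fa,I)$. Hence
$\Ext^i_R(R/\fa,Y)\cong\Ext^i_R(R/\fa,X)$, which is finitely generated because
$X\in\mathcal{D}^f_{\sqsubset}(R)$. So $Y$ is $\cZ$-cofinite, and Lemma \ref{4.1} settles the first two cases.

In the third case, fix $i$ and let $\fc$ be the product of the annihilators of the finitely many nonzero modules
$H^q(X)$ with $q\leq i$. These modules are finitely generated, so $\V(\fc)\subseteq\Supp_R(X)$ and
$\dim(R/\fc)\leq 2$. The hypercohomology spectral sequence gives $H^i_{\cZ}(X)$ a finite filtration whose factors
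are subquotients of the modules $H^{i-q}_{\cZ}(H^q(X))$, one for each such $q$. Hence $\fc H^i_{\cZ}(X)=0$. Thus
condition (iii) of Corollary \ref{3.3} holds for every $H^i(Y)$, and Lemma \ref{4.1} applies again.
\end{proof}

\begin{remark} \label{4.3}
We close with two comments on the literature, neither of which is needed above.
\begin{enumerate}
\item[(i)] By \cite[Proposition 1]{DM}, an $(\fa,n)$-finite module is $(\V(\fa),n)$-finite. So if
$\cd(\fa,R)\leq 1$, Lemma \ref{3.1} shows that all the modules $\Ext^i_R(R/\fa,M)$ are finitely generated as soon
as those with $i=0,1$ are. This is one of the equivalences asked for by Aghapournahr and Melkersson in the
question that ends \cite[Section 3]{AM}.
\item[(ii)] For $d=1$, the condition on $\Ext^1$ in Lemma \ref{3.2} is needed even when $\dim(R)=1$. Take
$R=\mathbb{Z}$, $\fa=2\mathbb{Z}$, and $M$ free of infinite rank. Then $(0:_M\fa)=0$, but
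$\Ext^1_R(R/\fa,M)\cong M/2M$ is not finitely generated. The same example shows that
\cite[Lemma 3.8 (i)]{DFT1}, which enters the original argument for $\dim(R)\leq 2$, needs an additional
hypothesis.
\end{enumerate}
\end{remark}

\end{document}
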